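\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\thetheorem}{\thesubsection}
\renewcommand{\theproposition}{\thesubsection}
\renewcommand{\thelemma}{\thesubsection}
\renewcommand{\thecorollary}{\thesubsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KD}{K\!D}
\newcommand{\KQ}{K\!Q}
\newcommand{\KA}{K\!A}
\newcommand{\KB}{K\!B}

\title[The Kac algebras of Vainerman and Masuoka]
{Isomorphisms and self-duality of the Kac algebras of Vainerman and
Masuoka: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

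\begin{abstract}
M.-C.~David and N.~M.~Thi\'ery showed that the Kac algebras $\KQ(n)$,
$\KA(n)$ and $\KB(n)$ of L.~Vainerman and A.~Masuoka can all be recovered
from the twisted dihedral group algebras $\KD(n)$, up to duality and passage
to a subalgebra of index $2$. We give a short, self-contained proof of this
theorem and of the accompanying self-duality results, with no computer
verification. One identity between $4\times4$ matrices puts $\KD(n)$ and
$\KQ(n)$ in a common form, which depends on an involution of the dihedral
group. The isomorphisms then become changes of generators.

As a complement, the same form gives all the coideal subalgebras, and confirms
the description conjectured by David and Thi\'ery for $n$ odd.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite dimensional Kac algebras are the symmetries of irreducible depth $2$
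subfactors of finite index, and their coideal subalgebras encode the
intermediate subfactors. Among the simplest ones that are neither group
algebras nor their duals are four families of dimension $4n$. In 1998,
L.~Vainerman~\cite{Va} obtained $\KD(n)$ and $\KQ(n)$ by twisting the algebras
of the dihedral and quaternion groups. In 2000, A.~Masuoka~\cite{Ma} defined
$\KA(n)$ and $\KB(n)$ by generators and relations; see also
S.~Suzuki~\cite{Su}.

M.-C.~David and N.~M.~Thi\'ery~\cite[Theorem~9.2]{DT} determined how these
families are related. The dual of $\KD(n)$ is $\KA(n)$; the algebra $\KD(2m)$
contains $L^\infty(D_{2m})$, $\KB(m)$ and $\KD(m)$ with index $2$; and
$\KQ(n)$ is $\KD(n)$ or $\KB(n)$ according as $n$ is even or odd. Their proof
of the first fact rests on Masuoka's classification of cocycle deformations.
The second comes from expanding coproducts in matrix units, and the third from
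an explicit map checked by computer. A further long calculation shows that
$\KD(n)$ is self-dual for $n$ odd. The self-duality of $\KB(n)$, and of
$\KA(n)$ for $n$ odd, is due to C.~C\u{a}linescu, S.~D\u{a}sc\u{a}lescu,
A.~Masuoka and C.~Menini~\cite{CDMM}.

We prove all these statements directly from the definitions. Let $r$ be a
generating rotation and $t$ a reflection of the dihedral group of order $4n$.
The involution $r\mapsto r^{-1}$, $t\mapsto tr^k$ defines a Kac algebra
$K(n,k)$, which up to isomorphism depends only on $n$ and the parity of $k$.
We show that
\[
\KD(n)\cong K(n,0),\qquad \KB(n)\cong K(n,1),\qquad \KQ(n)\cong K(n,n)\,.
\]
This accounts for the role of the parity of $n$. The subalgebras of index $2$
come from the subgroups of index $2$, and the dual is generated by three
explicit functions on the group.

The tools are known. The algebras $K(n,k)$ are dual to graded twistings in the
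sense of J.~Bichon, S.~Neshveyev and M.~Yamashita~\cite{BNY}, who also observe
that twisting by an inner action amounts to twisting by a pseudo-cocycle.
J.~Bichon and M.~Paradis~\cite{BP} study the isomorphism problem for such
twistings and for cocentral extensions, including dihedral ones. The approach
to Masuoka's algebras through a two dimensional corepresentation, and their
link with dihedral and dicyclic groups, appear in~\cite{BB,BN}. It is standard
that cohomologous cocycles give isomorphic twists; see~\cite{CM} for the
passage from an $\ii$-valued cocycle of the Klein group to a rational one. Our
contribution is to notice that a single such change works for $\KD(n)$ and
$\KQ(n)$ at once, and to derive the whole theorem from it. No result of the
papers just cited is used in the proofs.

In Section~\ref{families}, we define the four families and state the theorem.
In Section~\ref{involution}, we construct $K(n,k)$ and compare it with
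Masuoka's algebras. In Section~\ref{isomorphisms}, we treat Vainerman's
algebras, the subalgebras and the duals, and conclude the proof. Finally, in
Section~\ref{lattice}, which is not needed for the theorem, we list the
coideal subalgebras.

\section{The Kac algebras $\KD(n)$, $\KQ(n)$, $\KA(n)$, and $\KB(n)$}
\label{families}

\subsection{Notations}

By a Kac algebra we mean a finite dimensional $C^*$-Hopf algebra. A
$*$-isomorphism which preserves the coproduct also preserves the counit, the
antipode and the Haar trace, since these are unique. The dual of $K$ is
written $\widehat K$. A \emph{coideal subalgebra} is a unital $*$-subalgebra
$I$ with $\Delta(I)\subset K\otimes I$, and $I(p)$ is the smallest one
containing $p$.

We write $D_n$ for the dihedral group of order $2n$. The standard coproduct of
a group algebra is $\Delta_s(g)=g\otimes g$, and
$p_L=\frac1{|L|}\sum_{g\in L}g$ for a subgroup $L$. Each algebra below has a
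distinguished central group-like element $z$ of order $2$, and we set
\[
E_0=\tfrac12(1+z),\qquad E_1=\tfrac12(1-z)\,.
\]
Thus $\Delta(E_0)=E_0\otimes E_0+E_1\otimes E_1$ and
$\Delta(E_1)=E_0\otimes E_1+E_1\otimes E_0$. Throughout, $n\geq1$.

\subsection{Vainerman's algebras}
\label{vainerman}

For $\eta\in\{0,1\}$, let
\[
G_\eta=\langle a,b\mid a^{2n}=1,\ b^2=a^{\eta n},\ ba=a^{-1}b\rangle,
\qquad z=a^n\,.
\]
This group has order $4n$; it is dihedral for $\eta=0$ and quaternion for
$\eta=1$. Let $H=\{1,z,b,zb\}$, and label the minimal projections of $\C[H]$
so that $z=P_0+P_1-P_2-P_3$ and
\[
b=P_0-P_1-P_2+P_3\quad(\eta=0),\qquad
b=P_0-P_1+\ii P_2-\ii P_3\quad(\eta=1)\,.
\]
We represent $\sum_{j,k}c_{jk}\,P_j\otimes P_k$ by the matrix
$(c_{jk})_{0\leq j,k\leq3}$, so that products are computed entry by entry. Set
\[
\Omega=\begin{pmatrix}
1&1&1&1\\ 1&1&\ii&-\ii\\ 1&-\ii&1&\ii\\ 1&\ii&-\ii&1
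\end{pmatrix},
\qquad \Delta(x)=\Omega\,\Delta_s(x)\,\Omega^*\,.
\]
The $*$-algebra $\C[G_\eta]$ with the coproduct $\Delta$ is $\KD(n)$ for
$\eta=0$ and $\KQ(n)$ for $\eta=1$. This is the unitary $\Omega$ of~\cite{Va},
written out in~\cite[A.3 and 8.4.1]{DT}; for $n$ odd and $\eta=0$, for
instance, $P_0,\dots,P_3$ are the projections called $e_1+q_1$, $e_2+q_2$,
$e_3+p_2$, $e_4+p_1$ there.

In $\KD(n)$, consider the three subgroups of index $2$
\[
L_2=\langle a\rangle,\qquad L_3=\langle a^2,ba\rangle,\qquad
L_4=\langle a^2,b\rangle,
\]
and set $K_j=I(p_{L_j})$. The central projection $p_{L_j}$ is written
$e_1+e_j$ in~\cite{DT}.

\subsection{Masuoka's algebras}
\label{masuoka}

For $\eta\in\{0,1\}$, take the universal $*$-algebra on self-adjoint unitaries
$z,s_+,s_-$, with $z$ central and $(s_+s_-)^n=z^\eta$. Endow it with the
coproduct
\begin{equation}\label{eq.masuoka}
\Delta(z)=z\otimes z,\qquad
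\Delta(s_\pm)=s_\pm\otimes E_0s_\pm+s_\mp\otimes E_1s_\pm\,.
\end{equation}
This is $\KA(n)$ for $\eta=0$ and $\KB(n)$ for $\eta=1$
\cite[Definition~3.3]{Ma}. The underlying $*$-algebras are
$\C[D_n\times\Z_2]$ and $\C[D_{2n}]$ respectively, both of dimension $4n$.

\subsection{The isomorphism theorem}

Parts (1) to (3) below are~\cite[Theorem~9.2]{DT}. Part (4) gathers the
related statements of~\cite[6.1, 8.2, 8.3]{DT} and~\cite{CDMM}.

\begin{theorem}\label{main}
Let $n\geq1$.
\begin{enumerate}
\item $\widehat{\KD(n)}\cong\KA(n)$.
\item If $n=2m$, then $K_2$, $K_3$, $K_4$ are Kac subalgebras of $\KD(n)$, and
\[
K_2\cong L^\infty(D_n),\qquad K_3\cong\KB(m),\qquad K_4\cong\KD(m)\,.
\]
The statement about $K_2$ also holds for $n$ odd.
\item $\KQ(n)\cong\KD(n)$ for $n$ even, and $\KQ(n)\cong\KB(n)$ for $n$ odd.
\item $\KB(n)$ is self-dual. For $n$ odd, $\KD(n)$ and $\KQ(n)$ are self-dual
and not isomorphic to each other. For $n$ even, they are not self-dual.
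\end{enumerate}
\end{theorem}

\section{Group algebras twisted by an involution}
\label{involution}

\subsection{The Kac algebra $K(G,\theta)$}
\label{KG}

Let $G$ be a finite group with a central element $z$ of order $2$, and let
$\theta$ be an automorphism of $G$ with $\theta^2=\id$ and $\theta(z)=z$. We
denote by $K(G,\theta)$ the $*$-algebra $\C[G]$ with the coproduct
\begin{equation}\label{eq.theta}
\Delta_\theta(g)=g\otimes E_0g+\theta(g)\otimes E_1g\qquad(g\in G)\,.
\end{equation}
This is a $*$-homomorphism, because $E_0$ and $E_1$ are complementary central
projections, and $z$ is group-like. Both iterated coproducts of $g$ equal
\[
\sum_{j,k\in\{0,1\}}\theta^{j+k}(g)\otimes E_j\theta^k(g)\otimes E_kg\,.
\]
The counit is $\varepsilon(g)=1$. The antipode is $S(g)=T(g^{-1})$, where $T$
is the involutive $*$-automorphism
\[
T(x)=E_0x+E_1\theta(x)\,.
\]
Hence $K(G,\theta)$ is a Kac algebra. By~\eqref{eq.masuoka}, Masuoka's
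algebras are of this form, with $\theta$ exchanging $s_+$ and $s_-$.

\subsection{The dihedral case}

For $k\in\Z$, set $K(n,k)=K(D_{2n},\theta_k)$, where
\[
D_{2n}=\langle r,t\mid r^{2n}=t^2=1,\ trt=r^{-1}\rangle,\qquad z=r^n,\qquad
\theta_k(r)=r^{-1},\quad\theta_k(t)=tr^k\,.
\]

\begin{lemma}\label{generators}
One has $K(n,k)\cong K(n,k+2)$ and $\KB(n)\cong K(n,1)$. For $n$ odd,
$\KA(n)\cong K(n,0)$.
\end{lemma}

\begin{proof}
Each isomorphism is a change of generators in the group. In $K(n,k)$, the
reflection $t'=tr^{-1}$ satisfies $\theta_k(t')=t'r^{k+2}$. In $\KB(n)$, take
$r=s_+s_-$ and $t=s_+$; then $r^n=z$, $\theta(r)=r^{-1}$ and $\theta(t)=tr$.
In $\KA(n)$ with $n$ odd, take $r=zs_+s_-$ and $t=s_+$; then $r^n=z$,
$\theta(r)=r^{-1}$ and $\theta(t)=tr^{n+1}$, and $n+1$ is even.
\end{proof}

\subsection{Kac subalgebras induced by subgroups}

\begin{lemma}\label{subgroups}
Let $L$ be a $\theta$-stable subgroup of $G$. In $K(G,\theta)$, the coideal
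subalgebra $I(p_L)$ contains $T(\C[L])$. If $z\in L$, then $I(p_L)$ is the Kac
subalgebra $\C[L]=K(L,\theta|_L)$.
\end{lemma}

\begin{proof}
Sum~\eqref{eq.theta} over $L$, replacing $g$ by $\theta(g)$ in the second
term. This gives $\Delta_\theta(p_L)=\frac1{|L|}\sum_{g\in L}g\otimes T(g)$,
whence the inclusion. If $z\in L$, then $T(\C[L])=\C[L]$, which is a Kac
subalgebra containing $p_L$.
\end{proof}

\section{Isomorphisms and self-duality}
\label{isomorphisms}

\subsection{The Kac algebras $\KD(n)$ and $\KQ(n)$}

The following proposition is the only place where $\Omega$ intervenes.

\begin{proposition}\label{gauge}
Conjugation by the unitary $U=P_0+P_1+\ii P_2+P_3$ gives isomorphisms
$\KD(n)\cong K(n,0)$ and $\KQ(n)\cong K(n,n)$.
\end{proposition}

\begin{proof}
In $\C[G_\eta]$, let $c$ be the central unitary $E_0+\ii^\eta E_1$, and set
\[
r=a,\qquad t=bc=P_0-P_1-P_2+P_3\,.
\]
These unitaries satisfy the relations of $D_{2n}$ and generate $\C[G_\eta]$.
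By dimension, they identify this $*$-algebra with $\C[D_{2n}]$. From
$\Delta_s(c)=(c\otimes c)(1\otimes E_0+z^\eta\otimes E_1)$ we get
\[
\Delta_s(r)=r\otimes r,\qquad
\Delta_s(t)=t\otimes E_0t+tr^{\eta n}\otimes E_1t\,.
\]
The unitary $J=1\otimes E_0+t\otimes E_1$ commutes with $\Delta_s(t)$, and
conjugates $r\otimes r$ to $r\otimes E_0r+r^{-1}\otimes E_1r$. Therefore
\begin{equation}\label{eq.J}
J\Delta_s(x)J^*=\Delta_{\theta_{\eta n}}(x)\qquad\text{for all }x\,.
\end{equation}

We now compare $J$ with $\Omega$. The projections $P_j$ correspond to the
characters of $H$. For both values of $\eta$, the pairs of characters whose
product is the one labelled $2$ are $(0,2)$, $(2,0)$, $(1,3)$ and $(3,1)$.
These are the positions of the entries $\ii$ in $\Delta_s(U)$, so
\[
J=\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&1&-1&-1\\1&1&1&1\end{pmatrix},\quad
\Delta_s(U)=\begin{pmatrix}1&1&\ii&1\\1&1&1&\ii\\\ii&1&1&1\\1&\ii&1&1\end{pmatrix},\quad
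J\Delta_s(U)=\begin{pmatrix}1&1&\ii&1\\1&1&-1&-\ii\\\ii&1&-1&-1\\1&\ii&1&1\end{pmatrix}.
\]
The last matrix is $\Omega$ with the row and the column of index $2$ each
multiplied by $\ii$. In other words,
\[
(U\otimes U)\,\Omega=J\,\Delta_s(U)\,.
\]
Together with~\eqref{eq.J}, this yields
\[
(U\otimes U)\,\Delta(x)\,(U\otimes U)^*=J\Delta_s(UxU^*)J^*
=\Delta_{\theta_{\eta n}}(UxU^*)\,.\qedhere
\]
\end{proof}

\subsection{The dual of $K(n,k)$}

The dual of $K(G,\theta)$ is the space of functions on $G$, with coproduct
$\widehat\Delta(f)(g,h)=f(gh)$. We write $\odot$ for its product, and
juxtaposition for the pointwise product. Call $f$ \emph{even} if
$f(zg)=f(g)$ for all $g$, and \emph{odd} if $f(zg)=-f(g)$ for all $g$.
By~\eqref{eq.theta} and the formula
$f^*(g)=\overline{f(S(g)^*)}=\overline{f(T(g))}$, we have, for any
function~$f'$,
\begin{equation}\label{eq.dual}
\begin{aligned}
f'\odot f&=f'f, & f^*&=\overline f &&\text{if $f$ is even,}\\
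f'\odot f&=(f'\circ\theta)\,f, & f^*&=\overline{f\circ\theta}
&&\text{if $f$ is odd.}
\end{aligned}
\end{equation}

\begin{proposition}\label{duality}
The dual of $K(n,0)$ is $\KA(n)$, and the dual of $K(n,1)$ is $\KB(n)$.
\end{proposition}

\begin{proof}
Let $k\in\{0,1\}$. For $j\in\{0,1\}$ and $l\in\Z_{2n}$, set
\[
\chi(t^jr^l)=(-1)^j,\qquad
\sigma_\pm(t^jr^l)=\exp\Bigl(\pm\frac{\ii\pi}n\bigl(l-\tfrac{jk}2\bigr)\Bigr).
\]
We show that $z\mapsto\chi$, $s_\pm\mapsto\sigma_\pm$ is an isomorphism from
the algebra of~\ref{masuoka}, with $\eta=k$, onto $\widehat{K(n,k)}$.

\emph{Relations.} The function $\chi$ is even and the $\sigma_\pm$ are odd.
Since $\theta_k(t^jr^l)=t^jr^{jk-l}$, we have $\chi\circ\theta_k=\chi$ and
$\sigma_\pm\circ\theta_k=\sigma_\mp$. By~\eqref{eq.dual}, all three functions
are self-adjoint, $\chi\odot f=f\odot\chi=\chi f$ for every $f$, and
\[
\chi\odot\chi=\sigma_\pm\odot\sigma_\pm=1,\qquad
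\sigma_+\odot\sigma_-=\sigma_-^2\,.
\]
As $\sigma_-^2$ is even, its $n$-th power for $\odot$ is
$\sigma_-^{2n}=\chi^k$.

\emph{Coproduct.} The character $\chi$ is group-like. From the definition of
$\sigma_\pm$ and from $(t^jr^l)t=t^{1-j}r^{-l}$, we read
\[
\sigma_\pm(gr^l)=\sigma_\pm(g)\,\sigma_\pm(r^l),\qquad
\sigma_\pm(gt)=\sigma_\mp(g)\,\sigma_\pm(t)\,.
\]
So $\sigma_\pm(gh)$ equals $\sigma_\pm(g)\sigma_\pm(h)$ when $\chi(h)=1$, and
$\sigma_\mp(g)\sigma_\pm(h)$ when $\chi(h)=-1$. This is
formula~\eqref{eq.masuoka}.

\emph{Bijectivity.} Right multiplication by the even functions $\sigma_-^2$
and $\chi$ is pointwise, so the image contains $\sigma_-^l\chi^j$ for all
$l,j\geq0$. These monomials span all functions, because $\sigma_-$ and $\chi$
separate the points of $D_{2n}$. Both algebras have dimension $4n$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

(1) Combine Propositions~\ref{gauge} and~\ref{duality}.

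\smallskip
(2) Conjugation by $U$ fixes the central projections $p_{L_j}$, so we may work
in $K(n,0)$, with $r=a$ and $t=b$. The subgroups $L_j$ are stable under
$\theta_0$, which is conjugation by $t$. The subgroup $L_2$ contains $z$, and
so do $L_3$ and $L_4$ when $n=2m$. In these cases Lemma~\ref{subgroups} gives
$K_j=K(L_j,\theta_0)$.

The generators $r^2,t$ of $L_4$ show that $K_4\cong K(m,0)\cong\KD(m)$. The
generators $r^2$ and $t'=tr^{-1}$ of $L_3$ satisfy $\theta_0(t')=t'r^2$, so
$K_3\cong K(m,1)\cong\KB(m)$.

The algebra $K_2$ is commutative, hence equal to $L^\infty(\Gamma)$, where
$\Gamma$ is the group of its characters. Identify a character with its value
at $r$, a $2n$-th root of unity. By~\eqref{eq.dual}, the product of $\lambda$
and $\mu$ in $\Gamma$ is $\lambda\mu$ if $\mu^n=1$, and $\lambda^{-1}\mu$
otherwise. So $\Gamma$ has a cyclic subgroup of order $n$ and index $2$,
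outside which every element has order $2$. Hence $\Gamma\cong D_n$.

\smallskip
(3) By Proposition~\ref{gauge} and Lemma~\ref{generators},
$\KQ(n)\cong K(n,n)$ is isomorphic to $K(n,0)\cong\KD(n)$ for $n$ even, and to
$K(n,1)\cong\KB(n)$ for $n$ odd.

\smallskip
(4) Lemma~\ref{generators} and Proposition~\ref{duality} show that $K(n,1)$ is
self-dual, and so is $K(n,0)$ for $n$ odd. This gives all the self-dualities.
For $n$ even, $\KD(n)=\C[D_{2n}]$ has four characters, whereas its dual
$\KA(n)=\C[D_n\times\Z_2]$ has eight. Finally, let $n$ be odd and $\lambda$ a
character of $D_{2n}$. By~\eqref{eq.dual}, $\lambda\odot\lambda$ is $1$ if
$\lambda(r)=1$, and $\chi^k$ if $\lambda(r)=-1$. So the group of characters of
$K(n,k)$ is $\Z_2\times\Z_2$ for $k=0$ and $\Z_4$ for $k=1$, and
$\KD(n)\not\cong\KQ(n)$.\qed

\begin{remark}
All these isomorphisms are explicit. For $n$ odd, an isomorphism
$K(n,0)\to\KA(n)$ is given by $r\mapsto zs_+s_-$ and
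$t\mapsto s_+(s_+s_-)^{(n+1)/2}$. Composing with Proposition~\ref{duality}
sends $r$ to $\chi\sigma_-^2$ and $t$ to $\sigma_-^n$. The self-duality of
$\KD(n)\cong K(n,0)$ is therefore the pairing
\[
\langle t^jr^l,\ t^{j'}r^{l'}\rangle
=(-1)^{jl'+j'l}\,\mathrm{e}^{-2\ii\pi ll'/n}\,.
\]
\end{remark}

\section{The lattice of coideal subalgebras}
\label{lattice}

Coideal subalgebras of Kac algebras of Izumi--Kosaki type, and of cocentral
extensions, have been described in terms of subgroups and cocycles by
R.~Guralnick and F.~Xu~\cite{GX} and by S.~Burciu~\cite{Bu}. For $K(G,\theta)$
a description of this kind can be obtained directly. By the previous sections
it covers all four families, for every $n$.

\subsection{The coideal subalgebras of $K(G,\theta)$}

\begin{theorem}\label{coideals}
The coideal subalgebras of $K(G,\theta)$ are, without repetition:
\begin{itemize}
\item[(a)] the algebras $\C[L]$, for $L$ a subgroup containing $z$;
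\item[(b)] the algebras $I(L,\lambda)$, of dimension $|L|/2$, spanned by
\[
u_g=E_0g+\lambda(g)E_1\theta(g)\qquad(g\in L),
\]
for $L$ a $\theta$-stable subgroup containing $z$, and $\lambda$ a character
of $L$ such that $\lambda(z)=-1$ and $\lambda\circ\theta=\overline\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
As $g$ runs through representatives of $G/\langle z\rangle$, the elements
$E_0g$ and $E_1\theta(g)$ form a basis of $\C[G]$, and the planes
$V_g=\C E_0g\oplus\C E_1\theta(g)$ form a grading of this $*$-algebra. For
$x=\alpha E_0g+\beta E_1\theta(g)$, formula~\eqref{eq.theta} gives
\[
\Delta_\theta(x)=E_0g\otimes x+E_1\theta(g)\otimes x',\qquad
\text{where }x'=\beta E_0\theta(g)+\alpha E_1g\,.
\]
So a subspace $I$ is a left coideal if and only if it is graded and contains
$x'$ for each $x\in I\cap V_g$. Let $I$ be a coideal subalgebra.

Suppose $z\in I$. Then $I$ is spanned by those $E_0g$ and $E_1g$ which it
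contains, and by the criterion it contains $E_0g$ exactly when it contains
$E_1g$. Thus $I=\C[G\cap I]$. Conversely, each algebra in (a) is a left
coideal by~\eqref{eq.theta}.

Suppose $z\notin I$, so that $I\cap V_1=\C1$. Then $x^*y$ is a scalar for all
$x,y\in I\cap V_g$. Hence each nonzero $I\cap V_g$ is a line spanned by a
unitary, which we normalize as $u_g$ above. The elements $g$ which occur form
a subgroup $L$ containing $z$. Comparing components along $E_0$ gives
$u_gu_h=u_{gh}$ and $u_z=1$; that is, $\lambda$ is a character with
$\lambda(z)=-1$. Conversely, any such pair $(L,\lambda)$ defines a graded
$*$-subalgebra of dimension $|L|/2$, which determines the pair. Since
$u_g'=\lambda(g)\bigl(E_0\theta(g)+\overline{\lambda(g)}E_1g\bigr)$, this
subalgebra is a left coideal exactly when $\theta(L)=L$ and
$\lambda\circ\theta=\overline\lambda$.
\end{proof}

\subsection{The lattice of $\KD(n)$ for $n$ odd}

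David and Thi\'ery list the coideal subalgebras of $\KD(n)$, for $n$ odd, up
to a set of possible extra ones of even dimension inside $K_4$. They
conjecture that this set is empty, that is, that $K_4$ has a single coideal
subalgebra of dimension $2d$ for each divisor $d$ of~$n$
\cite[Theorem and Conjecture~6.8]{DT}.

\begin{corollary}
Let $n$ be odd. For each divisor $d$ of $n$, the algebra $\KD(n)$ has exactly
\begin{itemize}
\item $d$ coideal subalgebras of dimension $d$, all contained in $K_2$;
\item three of dimension $2d$, exactly one in each of $K_2$, $K_3$, $K_4$;
\item $n/d$ of dimension $4d$.
\end{itemize}
It has no others. In particular, the conjecture holds.
\end{corollary}

\begin{proof}
We work in $K(n,0)$. The subgroups containing $z$ are
$C_d=\langle r^{n/d}\rangle$, of order $2d$, and $\langle r^{n/d},tr^j\rangle$
for $0\leq j<n/d$, of order $4d$. In type (a), they give one coideal
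subalgebra of dimension $2d$, which lies in $K_2=\C[C_n]$, and $n/d$ of
dimension $4d$.

As $n/d$ is odd, the $\theta_0$-stable subgroups among these are $C_d$ and
$M_d=\langle r^{n/d},t\rangle$. On $C_d$, all $d$ characters with
$\lambda(z)=-1$ satisfy $\lambda\circ\theta_0=\overline\lambda$. They give $d$
coideal subalgebras of $K_2$, of dimension $d$. On $M_d$ there are two
characters with $\lambda(z)=-1$, and both are real and $\theta_0$-invariant.
They are the restrictions of the characters $\lambda_3$ and $\lambda_4$ of
$D_{2n}$ with kernels $L_3$ and $L_4$.

For $j=3,4$, the coideal subalgebra $I(D_{2n},\lambda_j)=T(\C[L_j])$ contains
$p_{L_j}$, so it equals $K_j$ by Lemma~\ref{subgroups}. Its coideal
subalgebras do not contain $z$, so they are of the form $I(L,\lambda_j|_L)$.
The only one of dimension $2d$ is $I(M_d,\lambda_j|_{M_d})$, and it is not
contained in $K_2$.
\end{proof}

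\begin{thebibliography}{CDMM}

\bibitem[BB]{BB} T.~Banica and J.~Bichon,
\emph{Quantum groups acting on 4 points},
J. Reine Angew. Math. \textbf{626} (2009); arXiv:math/0703118.

\bibitem[BN]{BN} J.~Bichon and S.~Natale,
\emph{Hopf algebra deformations of binary polyhedral groups},
Transform. Groups \textbf{16} (2011); arXiv:0907.1879.

\bibitem[BNY]{BNY} J.~Bichon, S.~Neshveyev and M.~Yamashita,
\emph{Graded twisting of categories and quantum groups by group actions},
Ann. Inst. Fourier \textbf{66} (2016); arXiv:1506.09194.

\bibitem[BP]{BP} J.~Bichon and M.~Paradis,
\emph{Some isomorphism results for graded twistings of function algebras on
finite groups}, arXiv:2003.05172.

\bibitem[Bu]{Bu} S.~Burciu,
\emph{On coideal subalgebras of cocentral Kac algebras and a generalization of
Wall's conjecture}, arXiv:1203.5491.

\bibitem[CDMM]{CDMM} C.~C\u{a}linescu, S.~D\u{a}sc\u{a}lescu, A.~Masuoka and
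C.~Menini,
\emph{Quantum lines over non-cocommutative cosemisimple Hopf algebras},
J. Algebra \textbf{273} (2004).

\bibitem[CM]{CM} J.~Cuadra and E.~Meir,
\emph{Non-existence of Hopf orders for a twist of the alternating and
symmetric groups}, arXiv:1804.01121.

\bibitem[DT]{DT} M.-C.~David and N.~M.~Thi\'ery,
\emph{Exploration of finite dimensional Kac algebras and lattices of
intermediate subfactors of irreducible inclusions}, arXiv:0812.3044.

\bibitem[GX]{GX} R.~Guralnick and F.~Xu,
\emph{On a subfactor generalization of Wall's conjecture}, arXiv:1006.5947.

\bibitem[Ma]{Ma} A.~Masuoka,
\emph{Cocycle deformations and Galois objects for some cosemisimple Hopf
algebras of finite dimension}, Contemp. Math. \textbf{267} (2000).

\bibitem[Su]{Su} S.~Suzuki,
\emph{A family of braided cosemisimple Hopf algebras of finite dimension},
Tsukuba J. Math. \textbf{22} (1998), 1--29.

\bibitem[Va]{Va} L.~Vainerman,
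\emph{2-cocycles and twisting of Kac algebras},
Comm. Math. Phys. \textbf{191} (1998).

\end{thebibliography}

\end{document}
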